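# One-dimensional transport beyond uniform phases: A universal law for generic and discrete disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a chain of $N$ identical scatterers with uniformly distributed phases, the exact solution gives conductance moments that decay as $N^{-3/2}\lambda^N$, in ratios independent of the scatterers. We prove that this law requires neither uniform phases nor a probability density. At every scattering strength, it holds for an open and dense set of phase distributions, which includes discrete ones. For sufficiently weak scatterers, it holds for each phase distribution apart from two degenerate cases, where it is false. It also holds for the Anderson–Bernoulli model at every sufficiently small coupling, away from the band center and edges. These results follow from a stability theorem for products of random transfer matrices that needs no symmetry or arithmetic assumption.

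## I. Introduction

A long disordered chain is almost always opaque. Its mean conductance comes from rare, nearly transparent samples, about which the theory of the Lyapunov exponent says little.

The statistics of these samples were first found in the diffusion approximation [1,2]. For uniformly distributed phases no approximation is needed, as shown by Perel' and Polyakov [3] and by Ng and Englert [4]. The latter diagonalize the disorder average with Legendre functions and obtain all conductance moments. Transfer-matrix arguments of Kirkman and Pendry [5] indicate that the resulting long-chain behavior is much more general.

Proofs of this generality rest on local limit theorems. Bougerol's theorem [6] applies when the transfer matrix of a block of scatterers has a density. For singular distributions, Kogler [7] reduced the problem to a spectral gap of the averaging operator. Building on Refs. [8,9], he verified the gap for distributions that are symmetric under inversion, concentrated near the identity, and Diophantine. A stack with two allowed spacings generally lacks the first two properties and is not known to have the third. Bourgain's related work on the Anderson–Bernoulli model [10] requires special algebraic couplings.

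Here we show that the long-chain law survives every sufficiently small perturbation of a smooth ensemble. Smallness refers to weak convergence, so the perturbed ensemble may be discrete. We do not prove a spectral gap. In $n$ steps, the logarithm $y$ of an angular frequency moves by about $\sqrt n$, whereas we show that this frequency is damped at a rate of at least about $y^{-\alpha}$, with $\alpha<2$. Damping therefore outruns spreading. The damping estimate adapts an induction of Varjú [11], which gives the borderline exponent $2$ on the compact group $SU(2)$. Varjú also used weak gaps in a local limit theorem for Euclidean motions [12].

Section II states the results. Section III replaces the Legendre recurrence by a renewal relation, whose coefficients are bounded in Section IV. The conductance moments follow in Section V, weak scatterers are treated in Section VI, and the conductance distribution is found in Section VII. Section VIII is a summary. The appendices prove the auxiliary estimates.

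## II. Problem setup: Transfer matrices and the long-chain law

Transfer matrices belong to $G=SU(1,1)/\{\pm1\}$. In terms of the Pauli matrices, put $X_0=\frac{i}{2}\sigma_z$, $X_1=\frac12\sigma_x$ and $X_2=\frac12\sigma_y$. Every $g\in G$ has the form $e^{\varphi X_0}e^{\vartheta X_1}e^{\varphi'X_0}$, and $\vartheta=\vartheta(g)\ge0$ is subadditive. The conductance is $\tau=2/(C+1)$, with $C=\cosh\vartheta$. We write $G_D=\{g:\vartheta(g)\le D\}$.

Let $\tau_N$ be the conductance of a product of $N$ independent matrices with distribution $\mu$. The product is distributed as the convolution power $\mu^N$. The stack of Ref. [4] has
$$g=e^{\varphi X_0}e^{\epsilon X_1},$$
with a fixed strength $\epsilon>0$ and a phase $\varphi$ drawn from a distribution $\nu$ on the circle.

We say that $\mu$ obeys the *long-chain law* if there are positive constants $\lambda,b,Z$ such that, for every $m>\frac12$,
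$$\langle\tau_N^m\rangle\sim\frac Z2\left[\frac{\Gamma(m-\frac12)}{\Gamma(m)}\right]^2\Big(\frac{\pi}{Nb}\Big)^{3/2}\lambda^N\qquad(N\to\infty).\tag{1}$$
We call $\mu_0$ *regular* if one of its convolution powers has a density that is bounded below by a positive constant on some $G_D$, $D>0$.

**Theorem.** *Let $\mu_0$ be regular. Suppose that probability measures $\mu_i$ and positive integers $p_i$ satisfy*
$$\mu_i^{p_i}\to\mu_0\ \text{weakly},\qquad \sup_i\int e^{\vartheta}\,d\mu_i^{p_i}<\infty.\tag{2}$$
*Then $\mu_i$ obeys the long-chain law for all large $i$. Moreover, $\lambda_i^{p_i}$, $p_ib_i$ and $Z_i$ converge to the constants of $\mu_0$.*

The theorem has three consequences.

**(a) Any strength.** *For each $\epsilon>0$, the law holds on a weakly open and dense set of phase distributions that contains the uniform one.* In particular, it suffices that finitely many Fourier coefficients of $\nu$ be small. An example is $q$ equally spaced, equally likely phases with $q$ large.

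**(b) Any phase distribution.** *If $\nu$ is neither a point mass nor supported on $\{0,\pi\}$, the law holds for all sufficiently small $\epsilon>0$. In the two excluded cases it fails for every $\epsilon$.*

**(c) Anderson model.** *Consider $\psi_{j+1}+\psi_{j-1}+\epsilon V_j\psi_j=E\psi_j$ between ideal leads, with $0<|E|<2$. Let the $V_j$ be independent copies of a bounded, centered, nonzero random variable. The law holds for all sufficiently small $\epsilon>0$.*

Statement (a) follows at once. For uniform phases, the two-scatterer density of $C$ is bounded below on $1<C<\cosh2\epsilon$ (Appendix B of Ref. [4]). Hence $\mu^3$ has a density, bounded below on $G_{\epsilon/2}$. By comparison, every phase density that is bounded below gives a regular ensemble. Such phase distributions are weakly dense, and the theorem supplies a neighborhood of each. Statements (b) and (c) are proved in Sections VI and VII.

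To prove the theorem, we pass to a fixed power and assume that $\mu_0$ itself has the required density. We write $\mu=\mu_i^{p_i}$. Positive constants $c$, and those implied by $\lesssim$, depend only on $\mu_0$ and the bound in (2).

## III. Recurrence relation: Averaging over general disorder

### A. The averaging operator

The group acts on the circle by Möbius maps, with $|\log g'|\le\vartheta(g)$. On $L^2$ of the circle with normalized measure, define
$$\pi_s(g)f=\big[(g^{-1})'\big]^{\frac12+s}\,f\circ g^{-1},\qquad \pi_s(\sigma)=\int\pi_s(g)\,d\sigma(g).$$
The Legendre functions are the matrix elements $(\pi_s(g)1,1)=P_{-\frac12+s}(C)$. For real $t$, the representations $\pi_{it}$ and $\pi_{-it}$ are unitary. They are equivalent through an operator that is diagonal in the Fourier basis [13].

A measure $\sigma$ also acts on $L^2(G)$ by left convolution, with norm $\|\sigma\|$. For $\sigma\ge0$ we have Herz's equality [14] and two elementary bounds:
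$$\|\sigma\|=\|\pi_0(\sigma)\|,\qquad \int e^{-\vartheta/2}d\sigma\le\|\sigma\|,\qquad \|\pi_s(\sigma)\|\le\big\|e^{|\mathrm{Re}\,s|\vartheta}\sigma\big\|.\tag{3}$$

In any unitary representation, let $\mathcal L=1-X_0^2-X_1^2-X_2^2$. We call $\mathcal L^{1/2}$ the *frequency*, and let $E_y$ project onto frequencies strictly below $e^y$. Since $\|\mathrm{Ad}\,g\|=e^{\vartheta(g)}$,
$$\|(1-E_{z'})\,g\,E_z\|\le e^{\vartheta(g)+z-z'}.\tag{4}$$

In $\pi_{it}$, the $k$th Fourier mode has $\mathcal L=\frac54+t^2+2k^2$. We write $Q_y$ for the projection $E_y$ of $\pi_0$, so that $Q_{y-1}\le E_y$ when $|t|\le1$. Norm bounds on $L^2(G)$ for products of measures and the $E_y$ also hold in every $\pi_{it}$. Indeed, the Plancherel theorem gives them for almost every $t$, and each $E_y$ is unchanged by a slight increase of $|t|$.

### B. The reference ensemble

For $|\mathrm{Re}\,s|<1$, the operator $\pi_s(\mu_0)$ is analytic in $s$ and compact. Let $J$ project onto the constants. Then $\pi_s(1_{G_D})=\omega(s)J$, where $\omega(s)=\int_{G_D}P_{-\frac12+s}$. Consequently $\pi_0(\mu_0)f\ge cJf$ for $f\ge0$. By the Perron–Frobenius theorem for compact operators, there is an algebraically simple, strictly dominant eigenvalue $\lambda_0>0$, with positive left and right eigenvectors.

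On a disk $|s|\le s_1<1$, this eigenvalue continues to an even function $\lambda_0(s)=\lambda_0(1+b_0s^2+\cdots)$ with spectral projection $\Pi_s$. We choose $s_1$ so that the remaining spectrum stays within radius $\lambda_0e^{-c}$.

Since $|\omega(it)|\le\omega(0)-c\min(t^2,1)$, we have the pointwise bound
$$|\pi_{it}(\mu_0)f|\le\big[\pi_0(\mu_0)-c\min(t^2,1)J\big]|f|.$$
First-order perturbation theory for the right side, with $c$ small, gives
$$\|\pi_{it}(\mu_0)^j\|\lesssim\lambda_0^j\,e^{-cj\min(t^2,1)}.\tag{5}$$
In particular, $b_0>0$.

### C. A renewal relation

Fix $Q=Q_{y_*}$ with $y_*$ large. For a normalization $\lambda$ close to $\lambda_0$, to be determined, put
$$\eta=\mu/\lambda,\qquad A_s=\pi_s(\eta),\qquad R_s=Q\,\pi_s(\mu_0)\Pi_s\,Q/\lambda,\qquad B_s=A_s-R_s.$$
Define
$$f_j(s)=\mathrm{tr}\,(B_s^{j-1}R_s),\qquad u_0=1,\qquad u_k=\sum_{j=1}^kf_j\,u_{k-j}.$$
Each $f_j$ is analytic, even, and real for real $s$. Because $R_s$ has rank one, $R_sB_s^{j-1}R_s=f_jR_s$. Expanding $(B_s+R_s)^j$ therefore gives
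$$A_s^j=B_s^j+\sum_{a+k+l=j-1}u_k\,B_s^aR_sB_s^l.\tag{6}$$

For $\mu=\mu_0$ and $\lambda=\lambda_0$, the operator $B_s$ tends to $A_s(1-\Pi_s)$ as $y_*\to\infty$. We choose $y_*$ so that, in this case,
$$\|B_s^j\|\lesssim e^{-cj}\quad(|s|\le s_1),\qquad\sum_{j\ge2}j|f_j(0)|\le\tfrac1{40}.\tag{7}$$
The eigenvalue equation then reads, for small $s$,
$$\sum_j f_j(s)\,[\lambda_0/\lambda_0(s)]^j=1.\tag{8}$$

We also need a stability bound for renewal sequences. Suppose that $\sum f_j^0=1$ and $\sum_{j\ge2}j|f_j^0|\le\frac1{10}$. The factorization
$$1-\sum_j f^0_jz^j=(1-z)\Big(1+\sum_{k\ge1}z^k\sum_{j>k}f_j^0\Big)$$
shows that $|u_k^0|\le2$ and $u_k^0\to1/\sum jf_j^0$. Any other sequence $f$ satisfies $u=u^0+u^0*(f-f^0)*u$. Gronwall's inequality gives
$$|u_k|\le2\exp\Big(2k\sum_{j\le k}|f_j-f_j^0|\Big).\tag{9}$$

## IV. Bounds for chains of all lengths

### A. Three estimates and the induction hypothesis

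Let $\delta=1/500$. To a length $n$ we attach the scales
$$\kappa=e^{n^\delta},\quad h=n^{2\delta},\quad D=n^{\frac12+3\delta},\quad x=n^{\frac12+4\delta},\quad y=n^{\frac12+5\delta}=n^{0.51}.\tag{10}$$
The following lemmas are proved in the appendices.

**Lemma 1.** *Let $g_1,\dots,g_j\in G_d$ and $H_l=g_l\cdots g_1$. At every point $\theta$ of the circle,*
$$\vartheta(H_j)\le3\max_{l\le j}|\log H_l'(\theta)|+2d+\log(3j^2).$$

**Lemma 2.** *Let $\sigma\ge0$ be supported in $G_d$, with $d\ge1$. There is a unit vector $f\ge0$ with $|f'|\lesssim e^{2d}f$ and $\|\sigma\|\lesssim d\,\|\pi_0(\sigma)f\|$.*

**Lemma 3.** *Let $\alpha=\log1.2/\log1.1<1.92$, and let $L$ be a fixed positive integer power of $1.1$. For all large $n$, every $\sigma\ge0$ supported in $G_D$ with $\|\sigma\|\le1$ and $\|\sigma(E_{2y}-E_x)\|\le e^{-h}$ satisfies*
$$\|\sigma(E_{Ly}-E_x)\|\le\exp(-\tfrac14L^{-\alpha}h).$$

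Set $\ell=2^{1000}$ and $n_k=\ell^kn_0$. Put $r_j=s_1$ for $j\le n_0$, and $r_j=n_k^{-1/2}$ for $n_{k-1}<j\le n_k$. Fix any $s_0\in(0,s_1)$. We show that, for $n_0$ large and then $i$ large, each $n=n_k$ has a normalization $\lambda$ for which the following hold.

- **(H1)** $\|e^{\vartheta/\sqrt n}\eta^j\|\le\kappa$ for $j\le n$.
- **(H2)** $\|\eta^n(E_{2y}-E_x)\|\le e^{-h}$.
- **(H3)** $\|B_{it}^nE_y\|\le e^{-h}$ for $|t|\le s_1$, and $\|A_{it}^nE_y\|\le e^{-h}$ for $|t|\ge s_0$.
- **(H4)** $\|B_s^{j-1}Q\|\le c_0j^{-5}$ for $1\le j\le n$, whenever $|s|\le r_j$ or $s\in i[-s_1,s_1]$.
- **(H5)** $\sum_{j\le n}f_j(0)=1$ and $\sum_{2\le j\le n}j|f_j(0)|\le\frac1{10}$.

Here $c_0$ is independent of $s_0$ and $n_0$. Since $f_j$ is even and $r_j^{-2}\lesssim j$, Schwarz's lemma gives, on the set in (H4),
$$|f_j(s)-f_j(0)|\lesssim j^{-4}|s|^2,\qquad |f_j(s)-f_j(0)-\tfrac12f_j''(0)s^2|\lesssim j^{-3}|s|^4.\tag{11}$$
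For imaginary $s$ outside the disk, these bounds follow directly from $|f_j|\lesssim j^{-5}$.

### B. The first length

Take first $\mu=\mu_0$, $\lambda=\lambda_0$ and $n=n_0$ large. Equations (5) and (7) give (H3) and (H4) with room to spare.

For (H2), approximate the density in $L^1$ by smooth functions. This gives a fixed $z$ with $\|\eta(1-E_z)\|\le\frac13$. By (4), the numbers $a_j=\|\eta^j(1-E_x)\|$ obey $a_j\le\frac13a_{j-1}+e^{cj-x}$. Take $j=\lceil2h\rceil$ and use $\|\eta^{n-j}\|\lesssim1$.

For (H1), apply Lemma 1 to $H_l=g_l^{-1}\cdots g_1^{-1}$. With $s=3/\sqrt n$, we get for $f\ge0$
$$e^{\vartheta(g_1\cdots g_j)/\sqrt n}\,\pi_0(g_1\cdots g_j)f\lesssim\max_ae^{2\vartheta(g_a)/\sqrt n}\sum_{l\le j}\sum_\pm\pi_{\pm s}(g_1\cdots g_l)\,\pi_0(g_{l+1}\cdots g_j)f.\tag{12}$$
Replace the maximum by a sum and average. The powers of $A_0$ and $A_{\pm s}$ up to order $n$ are bounded, so the norm in (H1) is $O(n^2)$.

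Now keep $n_0$ fixed and let $\mu\to\mu_0$. The map $g\mapsto gE_z$ is norm continuous, so (H2) persists. The operators $\pi_s(\mu)$ converge strongly, locally uniformly in $s$, so (H3) and (H4) persist. Note that (H3) is vacuous for $|t|\ge e^y$. For (H1), the mass of $e^{\vartheta/\sqrt n}\eta^j$ outside $G_{cn}$ is at most $1$ if $c$ is large. Lemma 2 tests the rest on a compact set of vectors, where strong convergence is uniform. The norm is thus $O(n^3)$, far below $\kappa$.

Finally, by (7) and (8), a change of $\lambda$ by $O(e^{-cn_0})+o(1)$ arranges (H5). We may start with $c_0/2$ in (H4) and $\frac1{20}$ in (H5).

### C. From $n$ to $n'=\ell n$

Primes denote the scales (10) at length $n'$. Call a quantity *negligible* if it is $O(\exp(-cn^{3\delta}))$. Fixed powers of $n$ and $\kappa$ do not affect this property. Choose a power $L$ of $1.1$ between $3\ell^{0.51}$ and $3.3\,\ell^{0.51}$, and put $h_1=L^{-\alpha}h/5$. Because $0.51\alpha<0.98$,
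$$\ell h_1\ge2h',\qquad Ly\ge3y'.\tag{13}$$
This is where $\alpha<2$ is needed.

*Step 1: Spreading in frequency.* For $j\le n'$, (H1) gives $\|e^{\vartheta/\sqrt n}\eta^j\|\le\kappa^\ell$. The part of $\eta^j$ outside $G_D$ therefore has negligible norm. By (3), the part inside satisfies $\int e^\vartheta d\eta^j\le\kappa^\ell e^{3D/2}$. Hence (4) shows that, for every $z$,
$$(1-E_{z+2D})\,\eta^jE_z\quad\text{and}\quad E_z\,\eta^j(1-E_{z+2D})\quad\text{are negligible.}\tag{14}$$

*Step 2: Proof of (H2).* Lemma 3, applied to $\kappa^{-1}1_{G_D}\eta^n$, yields
$$\|\eta^n(E_{Ly}-E_x)\|\le e^{-h_1}.\tag{15}$$
A vector with logarithmic frequency in $[x',2y')$ stays in $[x,Ly)$ during $\ell$ applications of $\eta^n$, up to negligible errors. Thus (H2) holds at length $n'$, by (13).

*Step 3: Proof of (H3).* We use
$$B^j=A^j-\sum_{a<j}B^aRA^{j-1-a}=A^j-\sum_{a<j}A^aRB^{j-1-a}.\tag{16}$$
With (H1) and (H4), the first identity gives $\|B_s^j\|\lesssim\kappa$ for $j\le n$, whenever $|s|\le n^{-1/2}$ or $s\in i[-s_1,s_1]$.

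Let $s=it$. By (14), $RA^j(1-E_y)$ is negligible. The first identity, (H3) and (15) then give $\|B^nE_{Ly}\|\le3e^{-h_1}$. The second identity shows that $(1-E_{z+2D})B^nE_z$ is negligible for $z\ge y_*+1$. Iterating,
$$\|B_{it}^jE_{2y'}\|\lesssim\kappa\,(3e^{-h_1})^{\lfloor j/n\rfloor}\qquad(n\le j\le n').\tag{17}$$
The same argument with $R=0$ proves (17) for $A_{it}$ when $|t|\ge s_0$. At $j=n'$, these bounds give (H3).

*Step 4: Proof of (H4).* For $n\le j\le n'$, the analytic function $B_s^jQ_{2y'-1}$ is $O(\kappa^\ell)$ on the disk $|s|\le n^{-1/2}$ and obeys (17) on its imaginary diameter. In either half disk, this diameter has harmonic measure at least $0.4$ at points within half the radius. The two-constants theorem gives
$$\|B_s^jQ_{2y'-1}\|\le e^{-h_1/4}\qquad(|s|\le\tfrac12n^{-1/2},\ n\le j\le n').\tag{18}$$
Together with (17), this extends (H4).

*Step 5: Proof of (H1).* Let $s\in\{0,\pm3/\sqrt{n'}\}$. Apply (9) with $f_j^0=f_j(0)1_{j\le n}$. By (11) and (18), $\sum_{j\le n'}|f_j(s)-f_j^0|\lesssim1/n'$, so $|u_k|\lesssim1$ for $k\le n'$. Equation (6) now gives
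$$\|A_s^jQ_{2y'-1}\|\lesssim n'\kappa\qquad(j\le n').\tag{19}$$

From $e^{\vartheta/\sqrt{n'}}\eta^j$, remove the sequences whose product lies outside $G_D$ and those with a factor outside $G_{\sqrt n}$. The removed part is negligible, by Step 1 and (2). Apply Lemma 2 to the remaining measure $\sigma$, and then (12) at length $n'$:
$$\|\sigma\|\lesssim D\sum_{l\le j}\sum_\pm\big\|A_{\pm3/\sqrt{n'}}^{\,l}\,A_0^{j-l}f\big\|.$$
Up to negligible errors, $f$ lies in the range of $Q_{y'}$, and $A_0^{j-l}f$ in that of $Q_{2y'-1}$. Using (19) twice gives $\|\sigma\|\lesssim Dn'^3\kappa^2$. This is far below $\kappa'=\kappa^4$.

*Step 6: Proof of (H5).* The new coefficients $f_j(0)$ are $O(e^{-h_1/4})$, and $\sum_{j\le n'}jf_j(0)\ge\frac12$. A relative change of $\lambda$ by $O(e^{-h_1/5})$ therefore restores $\sum_{j\le n'}f_j(0)=1$. It multiplies each quantity involving at most $n'$ steps by at most $1+1/n$. The new bounds have room for this factor. For the old bounds in (H4) and (H5), the initial factor of two absorbs the changes from all levels, since $\sum_k1/n_k$ is small. This completes the induction.

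The normalizations converge faster than any power of $n$. From now on $\lambda$ denotes their limit. All the bounds hold with this $\lambda$, up to a factor arbitrarily close to one, and $\sum_{j\ge1}f_j(0)=1$.

## V. Moments of the conductance

Put
$$\bar f=\sum_j jf_j(0),\qquad b=\frac1{2\bar f}\sum_jf_j''(0),\qquad \mathcal G=\sum_{j\ge0}B_0^j,\qquad\psi=\bar f^{-1}\mathcal GR_0\mathcal G1.$$
These series have tails bounded uniformly in $n_0$ and $i$. As $i\to\infty$ and then $n_0\to\infty$, they approach their values for $\mu_0$, and $\lambda\to\lambda_0$. For $\mu_0$, Eq. (8) gives $b=b_0$, and Eq. (6) gives $\psi=\Pi_01$. We may therefore assume $b\ge b_0/2$ and $\psi\ne0$.

By (11), for $|z|\le1$,
$$1-\sum_jf_j(it)z^j=(1-z)H(z,t)+\bar fbt^2+O(t^4),\qquad|H-1|\le\tfrac1{10}+O(t^2).$$
We choose $s_0$ so small that this expression has modulus at least $c(|1-z|+t^2)$ for $|t|\le s_0$. The choice does not depend on $n_0$. The $u_k$ are the Taylor coefficients of its reciprocal. Two integrations by parts on $|z|=1$ give $|u_k|\lesssim(kt^2)^{-2}$, while (9) covers $kt^2\le1$. With (6) and (H4),
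$$\|A_{it}^j1\|\lesssim(1+jt^2)^{-2}\qquad(|t|\le s_0).\tag{20}$$

Next fix $t$ and take $s=it/\sqrt j$. Let $u^0$ be the renewal sequence at $s=0$, and set $d=u^0*(f(s)-f(0))$. By (11), $jd_k$ is bounded and tends to $-bt^2$ as $j,k\to\infty$. Evaluate $u=\sum_rd^{*r}*u^0$ at $k=j-O(1)$. The $r$th term is at most $2(ct^2)^r/r!$ in modulus and tends to $(-bt^2)^r/(r!\,\bar f)$. Hence
$$A_{it/\sqrt j}^j\,1\longrightarrow e^{-bt^2}\psi.\tag{21}$$
The case $t=0$ shows that $\psi\ge0$, so $Z=(\psi,1)>0$.

For $s_0\le|t|\le e^{\sqrt j}$, Eq. (17) shows that $\|A_{it}^j1\|$ decays faster than any power of $j$. For larger $|t|$, we use $\|A_{it}^j\|\lesssim\exp[(\ell j)^\delta]$.

So far the length is a multiple of $p=p_i$. Let $S=\lambda^{-1/p}\pi_0(\mu_i)$, so that $S^p=A_0$. By (2) and Fubini's theorem, $\int e^\vartheta d\mu_i<\infty$, and so $\|(1-Q_z)S1\|=O(e^{-z})$. By (17), $B_0^jS1$ decays rapidly. Since $R_0$ has rank one, (6) shows that $S\psi=\lim A_0^jS1$ is a multiple of $\psi$. The multiplier is nonnegative and its $p$th power is $1$, so $S\psi=\psi$. Thus (20) and (21) extend to all lengths $N$ for $\mu_i$, with $\lambda^{1/p}$ and $b/p$ in place of $\lambda$ and $b$. We use these constants from here on.

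The Mehler–Fock formula of Ref. [4] is
$$\tau^m=2\int_0^\infty dt\;t\tanh(\pi t)\left|\frac{\Gamma(m-\frac12+it)}{\Gamma(m)}\right|^2(\pi_{it}(g)1,1).\tag{22}$$
Average it over $\mu_i^N$. The range $t\ge s_0$ contributes $o(N^{-3/2}\lambda^N)$. In the remaining range, rescale $t$ by $N^{-1/2}$. Equations (20) and (21) permit dominated convergence, and $\int_0^\infty t^2e^{-bt^2}dt=\sqrt\pi/(4b^{3/2})$ gives (1). This proves the theorem.

At $m=\frac12$, the weight in (22) becomes $2/\cosh(\pi t)$. The mean transmission amplitude is therefore
$$\langle\tau_N^{1/2}\rangle\sim Z\,(\pi/Nb)^{1/2}\lambda^N.$$

The argument is not limited to functions of $\tau$. Every smooth, compactly supported function on the hyperbolic plane has the form $F(g)=\int_0^\infty(\pi_{it}(g)1,w_t)\,t\tanh(\pi t)\,dt$, with $w_t$ continuous and rapidly decreasing (see Ref. [7]). We obtain the local limit theorem
$$N^{3/2}\lambda^{-N}\int F\,d\mu_i^N\longrightarrow\tfrac14(\pi/b)^{3/2}\,(\psi,w_0).$$

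## VI. A long chain of weak scatterers

We verify (2) for blocks of $p=\lfloor\epsilon^{-2}\rfloor$ scatterers. The diffusion limit is used only for one block. The theorem then allows $N\to\infty$ at fixed $\epsilon$.

Let $\nu$ be as in (b), and put $c_k=\langle e^{ik\varphi}\rangle$. The assumptions say precisely that $|c_1|<1$ and $c_2\ne1$. Write $g_j\cdots g_1=e^{\Phi_jX_0}\gamma_j$, where $\Phi_j$ is the accumulated phase. Then
$$\gamma_{j+1}=e^{\epsilon Y(\Phi_j)}\gamma_j,\qquad Y(\Phi)=\mathrm{Re}\,[e^{i\Phi}(X_1-iX_2)].$$
Here the $X_a$ are regarded as real right-invariant vector fields. Let $Y^*$ be the same expression with $e^{i\Phi}/(1-c_1)$ in place of $e^{i\Phi}$.

We use perturbed test functions [15]. For smooth, compactly supported $F$, the mean one-step increment of $F+\epsilon Y^*F$ is
$$\epsilon^2\,Y(Y^*-\tfrac12Y)F+O(\epsilon^3).\tag{23}$$
This contains only the harmonics $0$ and $\pm2$ in $\Phi$. Since $c_2\ne1$, a further corrector of order $\epsilon^2$ removes the latter. Thus $\gamma_p$ converges in law to the time-one value of the diffusion with generator
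$$\beta(X_1^2+X_2^2)+\beta'X_0,\qquad\beta=\frac{1-|c_1|^2}{4|1-c_1|^2}>0,$$
where $\beta'$ is real. The two terms commute, so the limit is a rotated sub-Laplacian heat kernel, which is smooth and strictly positive [16].

The invariant derivatives of the function $C$ are $O(C)$. Applying (23) to $F=C$ gives $\langle C(\gamma_p)\rangle\lesssim(1+O(\epsilon^2))^p$, which is the moment bound in (2).

It remains to restore the rotation. Let $K_\nu$ be the closed subgroup generated by differences of points in the support of $\nu$. The phase $\Phi_p$ lies in a deterministic coset of $K_\nu$. Every limit of the block distribution has the left factor $\nu^j$ for each $j$, so it is left invariant under $K_\nu$. It is therefore the heat kernel averaged over a coset of $K_\nu$, and hence regular.

Every sequence $\epsilon\to0$ thus has a subsequence to which the theorem applies. This proves the first part of (b). All the limits satisfy $\pi_s(\mu_0)1=e^{\beta(s^2-1/4)}1$, so as $\epsilon\to0$,
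$$b\sim\beta\epsilon^2,\qquad-\log\lambda\sim b/4,\qquad Z\to1.\tag{24}$$
For $c_1=0$, these are the weak-scattering constants of Ref. [4].

For (c), put $E=2\cos k$. In the plane-wave basis the phase is the constant $2k$. Up to a sign and a shift of $\Phi$,
$$Y=V\,(X_0+X_1\cos\Phi+X_2\sin\Phi)/\sin k.$$
The first-order increment has mean zero, which gives the moment bound. The harmonics $\pm1,\pm2$ at second order are removed by a corrector, since $e^{4ik}\ne1$. The limiting generator is $\beta(X_1^2+X_2^2+2X_0^2)$, with $\beta=\langle V^2\rangle/(4-E^2)$. This known limit [17] is elliptic, so its rotated heat kernels are regular. Statement (c) follows, and (24) holds again.

## VII. The probability distribution for the conductance

The moment law determines the distribution of the transparent samples. The $t=0$ case of the Mehler–Fock integral [4] reads
$$\int_1^\infty dC\,P_{-\frac12}(C)\,\tau^m=2\left[\frac{\Gamma(m-\frac12)}{\Gamma(m)}\right]^2.$$
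By (1), all moments of the finite measures $N^{3/2}\lambda^{-N}\tau\,\mathrm{Prob}(\tau_N\in d\tau)$ on $[0,1]$ converge. The Weierstrass theorem gives weak convergence. The limit has no atoms, so for $1\le C_1<C_2<\infty$,
$$\mathrm{Prob}\Big(C_1\le\frac2{\tau_N}-1\le C_2\Big)\sim\frac Z4\Big(\frac\pi{Nb}\Big)^{3/2}\lambda^N\int_{C_1}^{C_2}dC\,P_{-\frac12}(C).\tag{25}$$
Conditioned on $\tau_N\ge\tau_*>0$, the conductance thus has a limiting density proportional to $\tau^{-2}P_{-\frac12}(2/\tau-1)$. This holds even when the distribution at every finite $N$ consists of atoms.

Equation (25) also settles the cases excluded in (b). For a point mass, $\tau_N$ is deterministic and cannot have positive probability in two disjoint intervals. For phases in $\{0,\pi\}$, the total $\vartheta$ is an integer multiple of $\epsilon$, so some intervals are never reached. In both cases (25) fails, and so does (1).

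## VIII. Summary

The long-chain behavior of the exact uniform-phase solution is stable under weak perturbations of the disorder, including discrete and nonsymmetric ones. It holds for an open dense set of phase distributions at every strength, and we have identified exactly which distributions obey it at weak scattering. The same theorem covers the weakly disordered Anderson–Bernoulli model. The proof gives no practical estimate of how small the perturbation must be, and it does not classify the exceptional phase distributions at strong scattering.

## Appendix A: Distortion and smoothing

*Proof of Lemma 1.* For any $g$, we have $q=1/g'=\cosh\vartheta+\sinh\vartheta\cos(\theta-\theta_0)$. Hence
$$|(\log g')'|\le e^{\vartheta},\qquad2\cosh\vartheta=q+q^{-1}+q\,[(\log g')']^2.\tag{A1}$$
Let $a$ be the maximum in the lemma. The chain rule gives $|(\log H_j')'(\theta)|\le je^{d+a}$. Then (A1) gives $e^{\vartheta(H_j)}\le3j^2e^{2d+3a}$. ∎

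*Proof of Lemma 2.* Split $T=\pi_0(\sigma)$ into $O(d)$ positive operators $T_k$, according to the condition $k\le\log(g^{-1})'(\theta)<k+1$. Choose $k$ and a unit vector $v$ with $\|T\|\lesssim d\,\|T_kv\|$.

Let $r=e^{-d}$, and let $f^2$ be the convolution of $|v|^2$ with the Poisson kernel of width $re^k$. Then $\|f\|=1$ and $|f'|\lesssim e^{2d}f$. By (A1), $(g^{-1})'$ varies by a bounded factor on intervals of length $2r$. Minkowski's inequality and a change of variables give
$$\Big(\frac1{2r}\int_{\theta-r}^{\theta+r}|T_kv|^2\Big)^{1/2}\lesssim(Tf)(\theta).$$
Squaring and integrating yields $\|T_kv\|\lesssim\|Tf\|$. ∎

## Appendix B: Matrix elements at high frequency

Give $G$ the left-invariant metric in which the $X_a$ are orthonormal. Let $|g|$ be the distance to the identity and $U_r=\{|g|\le r\}$. Let $\check\sigma$ be the image of $\sigma$ under inversion.

**Lemma 4.** *Let $v,w$ be unit vectors in a unitary representation, with $v$ of frequency in $[\Lambda,e\Lambda]$ and $\Lambda$ large. If $\sigma\ge0$ is supported in $G_\rho$ and $\Lambda^{-1}\le r\le\Lambda^{-1/2}$, then*
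$$\Big(\int|(gv,w)|\,d\sigma\Big)^2\lesssim e^\rho\,\frac\Lambda r\,(\check\sigma*\sigma)(U_r).$$

*Proof.* By direct integral decomposition and the Cauchy–Schwarz inequality, we may assume that the representation is irreducible.

We first bound the seminorm $[u]=(\int_{G_1}|(gu,w)|^2dg)^{1/2}$. Let $n_a$ be a unipotent one-parameter subgroup, with spectral measures $m_u$ and $m_w$. On bounded ranges of $a$, Plancherel's formula gives
$$\int|(n_au,w)|^2da\lesssim\sum_Im_u(I)\,m_w(I),$$
where $I$ runs over unit intervals. The hyperbolic subgroup normalizing $n_a$ dilates $m_u$. Integrating over a bounded part of that subgroup, and then over rotations, gives
$$[u]^2\lesssim\int\frac{dm_u(\xi)}{1+|\xi|}.$$
Since $|1-e^{ia\xi}|^2\le2|a\xi|$, it follows that $[u-n_au]\lesssim|a|^{1/2}\|u\|$. Three unipotent subgroups provide coordinates near the identity, so $[u-gu]\lesssim|g|^{1/2}\|u\|$ for all $g$. Averaging over the heat kernel at time $\Lambda^{-2}$ gives
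$$\big[(1-e^{-(\mathcal L-1)/\Lambda^2})u\big]\lesssim\Lambda^{-1/2}\|u\|.$$
Thus $[u]\lesssim\Lambda^{-1/2}\|u\|$ whenever $u$ has frequency at least $\Lambda/2$.

The Casimir operator $X_1^2+X_2^2-X_0^2$ is a real scalar $\omega$, and $\mathcal L=1-\omega+2k^2$ on the $k$th rotation mode. Each $X_a$ shifts $k$ by at most one, so it shifts the frequency by $O(1)$. Put $F(g)=(gv,w)$, and let $\nabla$ denote left-invariant derivatives. Covering $G_{\rho+1}$ by $O(e^\rho)$ translates of $G_1$, we obtain
$$\sum_{a=0}^2\Lambda^{-2a}\int_{G_{\rho+1}}|\nabla^aF|^2\lesssim e^\rho/\Lambda.\tag{B1}$$

We next use the Casimir equation for $F$, in a standard local quasimode estimate. Let $\mathcal N^2$ be the left side of (B1) with the integral restricted to a ball $g_0U_r$. Let $\phi$ be $F$ times a smooth cutoff that is supported there and equals one on $g_0U_{r/2}$. Freezing the coefficients in exponential coordinates gives
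$$\|(\partial_1^2+\partial_2^2-\partial_0^2-\omega)\phi\|_2\lesssim(r\Lambda^2+\Lambda/r+r^{-2})\,\mathcal N\lesssim(\Lambda/r)\,\mathcal N.$$
Hence $\int W|\hat\phi|^2\lesssim\mathcal N^2$ for the weight
$$W(\xi)=(1+|\xi_0|/\Lambda)^4+(r/\Lambda)^2(\xi_1^2+\xi_2^2-\xi_0^2+\omega)^2.$$
Integrating first in $\xi_1^2+\xi_2^2$ and then in $\xi_0$ gives $\int W^{-1}\lesssim\Lambda^2/r$. Therefore
$$\sup_{g_0U_{r/2}}|F|^2\lesssim(\Lambda^2/r)\,\mathcal N^2.$$

Finally, cover $G_\rho$ by balls $g_aU_{r/2}$ whose doubles have bounded overlap. By (B1), the squared suprema sum to $O(e^\rho\Lambda/r)$. Also $\sum_a\sigma(g_aU_{r/2})^2\lesssim(\check\sigma*\sigma)(U_r)$. The Cauchy–Schwarz inequality completes the proof. ∎

## Appendix C: Extending the damping to higher frequencies

We prove Lemma 3. As in Ref. [11], norm bounds alternate with bounds on the mass of small balls. Lemma 4 is what brings the exponent below $2$.

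Write $\lessapprox$ for inequality up to a factor $e^{O(x)}$. Such a factor absorbs $e^{O(D)}$ and all powers of $n$, and it is $e^{o(y)}$. Let $M=\check\sigma*\sigma$. Let $M_j^\rho$ be the image of $M^{\otimes j}$ under multiplication, restricted to sequences in which every product of consecutive factors lies in $G_\rho$. These measures are symmetric, and $M_j^\rho*M_j^\rho\le M_{2j}^{2\rho}$.

For $k$ in a fixed finite range, put $y_k=1.1^ky$, and let $J_k$ be the least even integer at least $2(1.32)^ky/h$. Note that $J_k=O(D)$. Set
$$\Theta_0=\Theta_1=e^{-2h},\qquad\Theta_k=\exp(-0.785\,y_{k-2}/J_{k-2})\quad(k\ge2).$$
We prove two statements by induction:

- **(D$_k$)** $\|\sigma(E_{y_k+h}-E_x)\|^2\le\Theta_k$.
- **(M$_k$)** $M_{J_k}^\rho(U_{e^{-y_k}})\lessapprox e^{-3y_k}$ whenever $\rho=O(D)$.

The hypothesis gives (D$_0$) and (D$_1$). For $L=1.1^k$, (D$_k$) implies the lemma, because $L^{-\alpha}=1.2^{-k}$ and $0.785\times1.44/4>\frac14$.

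*From (D$_k$) and (M$_{k-1}$) to (M$_k$).* Let $r=e^{-y_k}$. Choose a smooth symmetric probability density $\zeta$ on $U_r$ with $\|\zeta\|_\infty\lesssim r^{-3}$ and first derivatives of $L^1$ norm $O(1/r)$. Let $\chi$ be multiplication by the indicator of $G_{\rho+2}$. Put $T=\sigma\zeta\chi$ and $H=T^*T$, so that $0\le H\le1$.

The kernel of $H^J$ describes $M$-paths that stay in $G_{\rho+2}$, with a perturbation from $U_r$ before and after each step. Moving the perturbations to the left conjugates them by elements of $G_{O(D)}$. For $J=O(D)$, perturbed and unperturbed products therefore differ by elements of $U_{re^{O(D)}}$. This gives
$$r^{-3}M_J^\rho(U_r)\lessapprox\mathrm{tr}\,H^J\lessapprox r^{-3}M_J^{2\rho+6}(U_{re^{O(D)}}).\tag{C1}$$
For the upper bound, estimate the last perturbation by $\|\zeta\|_\infty$ and integrate over the starting point. For the lower bound, let $1_U$ denote convolution by the indicator of $U=U_{re^{O(D)}}$. Starting points in $G_1$ contribute at least $\mathrm{vol}(G_1)M_J^\rho(U_r)$ to $\mathrm{tr}(H^J1_U)$, and this trace is at most $\mathrm{vol}(U)\,\mathrm{tr}\,H^J$.

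Now split $T=\sigma E_x\zeta\chi+\sigma(1-E_x)\zeta\chi$. By the Sobolev inequality $\|f\|_\infty\lesssim\|\mathcal Lf\|_2$, the first term has Hilbert–Schmidt norm $\lessapprox1$. The second has norm $O(\Theta_k^{1/2})$, by (D$_k$) and $\|(1-E_{y_k+h})\zeta\|\lesssim e^{-h}$. Thus only $e^{O(x)}$ eigenvalues of $H$ exceed a fixed multiple of $\Theta_k$. For $1\le J\le J_k$, it follows that
$$\mathrm{tr}\,H^{J_k}\lessapprox1+\Theta_k^{J_k-J}\,\mathrm{tr}\,H^J.\tag{C2}$$

For $k=0,1$, take $J=1$. Then $\mathrm{tr}\,H\lessapprox e^{3.3y}$ and $\Theta_k^{J_k-1}\lessapprox e^{-4y}$, so no earlier mass bound is needed. For $k\ge2$, take $J=J_{k-1}$. By (C1) and (M$_{k-1}$),
$$\mathrm{tr}\,H^{J_{k-1}}\lessapprox e^{3(y_k-y_{k-1})}=e^{0.33\,y_{k-2}}.$$
On the other hand, $(J_k-J_{k-1})/J_{k-2}\to0.4224$, and $0.785\times0.4224>0.331$. In every case (C2) is $\lessapprox1$, and (C1) gives (M$_k$).

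*From (M$_{k-2}$) and (D$_{k-1}$) to (D$_k$).* Let $v\in L^2(G)$ be a unit vector with frequency in $[e^z,e^{z+1}]$, where $y_{k-1}\le z\le y_k+h$. Fix a point $\theta_0$ of the circle. Let $\chi_a$ be the indicator of $\{\gamma\in G:a\le\log\gamma'(\theta_0)<a+D\}$. Convolution by $\sigma$ moves this coordinate by at most $D$, so
$$\|\sigma v\|^2\le\frac3D\int\|\sigma\chi_av\|^2da,\qquad\frac1D\int\|\chi_av\|^2da=1.$$
Put $j=J_{k-2}/2$ and $H_l=g_l\cdots g_1$, with $H_0$ the identity. Jensen's inequality for the positive operators $\chi_aM\chi_a$ gives
$$\big(\tfrac13\|\sigma v\|^2\big)^j\le\frac1D\int\big((\chi_aM\chi_a)^jv,v\big)\,da=\int dM^{\otimes j}\int_G\Psi(\gamma\theta_0)\,v(H_j\gamma)\,\overline{v(\gamma)}\,d\gamma,$$
where
$$\Psi(\theta)=\Big(1-\frac{\max_l\log H_l'(\theta)-\min_l\log H_l'(\theta)}D\Big)_+.$$

By Lemma 1, $\Psi$ vanishes identically unless all consecutive products lie in $G_{8D}$. In that case, (A1) gives $|\Psi'|\le2e^{8D}$. Write
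$$\Psi(\theta)=\Psi(0)+\int_0^{2\pi}\Psi'(\phi)\,1_{\phi<\theta}\,d\phi,$$
and absorb the indicator into the second copy of $v$. The resulting vector does not depend on the sequence $g_1,\dots,g_j$. Hence
$$\big(\tfrac13\|\sigma v\|^2\big)^j\lessapprox\sup_{\|w\|\le1}\int|(gv,w)|\,dM_j^{8D}(g).$$
Square this, and apply Lemma 4 with $r=e^{-y_{k-2}}$ together with (M$_{k-2}$):
$$\big(\tfrac13\|\sigma v\|^2\big)^{J_{k-2}}\lessapprox e^{z-2y_{k-2}}\lessapprox e^{-0.79\,y_{k-2}}.$$

There are $O(y)$ such frequency shells. Since $y_{k-2}/J_{k-2}$ is of order $h\gg\log y$, the difference between $0.79$ and $0.785$ absorbs both their number and the factor $3$. The lower frequencies are covered by (D$_{k-1}$), as $\Theta_{k-1}=o(\Theta_k)$. This proves (D$_k$), and with it Lemma 3. ∎

## References

1. M. E. Gertsenshtein and V. B. Vasil'ev, Theory Probab. Appl. **4**, 391 (1959).
2. A. A. Abrikosov, Solid State Commun. **37**, 997 (1981).
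3. V. I. Perel' and D. G. Polyakov, Sov. Phys. JETP **59**, 204 (1984).
4. H. K. Ng and B.-G. Englert, *One-dimensional transport revisited: A simple and exact solution for phase disorder*, arXiv:1212.1951.
5. P. D. Kirkman and J. B. Pendry, J. Phys. C **17**, 5707 (1984); J. B. Pendry, Adv. Phys. **43**, 461 (1994).
6. P. Bougerol, Ann. Sci. Éc. Norm. Supér. **14**, 403 (1981).
7. C. Kogler, *Local limit theorem for random walks on symmetric spaces*, arXiv:2211.11128.
8. J. Bourgain, *Finitely supported measures on $SL_2(\mathbb R)$ which are absolutely continuous at infinity*, Lecture Notes in Math. **2050** (Springer, 2012).
9. R. Boutonnet, A. Ioana, and A. Salehi Golsefidy, *Local spectral gap in simple Lie groups and applications*, arXiv:1503.06473.
10. J. Bourgain, Geom. Funct. Anal. **24**, 49 (2014).
11. P. P. Varjú, *Random walks in compact groups*, arXiv:1209.1745.
12. P. P. Varjú, Ann. of Math. **181**, 243 (2015).
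13. A. W. Knapp, *Representation Theory of Semisimple Groups* (Princeton University Press, 1986).
14. C. Herz, C. R. Acad. Sci. Paris A **271**, 491 (1970).
15. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986), Sec. 4.8.
16. N. Th. Varopoulos, L. Saloff-Coste, and T. Coulhon, *Analysis and Geometry on Groups* (Cambridge University Press, 1992).
17. E. Kritchevski, B. Valkó, and B. Virág, Commun. Math. Phys. **314**, 775 (2012).
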